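\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
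\renewcommand{\geq}{\geqslant}

\title{Mass and algebraicity of minimizing cycles in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The volume-minimizing cycles of complex projective space are the algebraic ones. The proof uses a calibration, and calibrations say nothing about torsion classes. This article treats the homogeneous lens spaces $S^{2n-1}/\Z_p$, whose intermediate homology is all torsion. First, we prove that for the round metric and $p\geq 2kj$, $k\geq 2$, the minimizers in the class $j\in H_{2k-1}\cong\Z/p$ are exactly the links of the effective algebraic cycles of dimension $k-1$ and degree $j$ in $\CP^{n-1}$. Next, we prove the same for the Berger metrics. If their fibres are scaled by $\tau$ with $\tau^2\leq 1/(n-1)$, this determines all minimizers in all integral homology classes, for every $p$. For the round metric and $p/2k<j\leq p/2$ we determine the least mass only up to a factor $\sqrt k$.
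\end{abstract}

\section{Introduction: Main results}

Federer \cite{Fed65} proved that complex subvarieties of a K\"ahler manifold minimize volume in their homology classes. Together with the structure theorem of King \cite{Kin71}, this lists the minimizing cycles in every homology class of complex projective space. It is a classical problem to obtain such lists for other homogeneous spaces. Berger \cite{Ber72} treated quaternionic projective subspaces, and Gluck, Morgan and Ziller \cite{GMZ89} treated certain sub-Grassmannians. These results use calibrations in the sense of Harvey and Lawson \cite{HL82}. A closed form integrates to zero over a torsion class, so torsion classes need other methods. Two such methods are well established.
\begin{enumerate}[1.]
\item Fomenko \cite{Fom72} bounded the volume of a minimizer from below through its growth around one point. This shows that the linear subspaces of real projective space are minimizing.
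\item L\^e \cite{Le93} used integral geometry to prove that certain sub-Grassmannians are minimizing with coefficients in $\Z$ or $\Z/2$. Morgan's calibrations modulo $\nu$ \cite{Mor87} are a related device. Berger metrics on real projective spaces have been studied by Ambrozio and Montezuma \cite{AM18} and by Wheeler \cite{Whe26}.
\end{enumerate}

The simplest homogeneous spaces with torsion of arbitrary order are the lens spaces
\[L=L^{2n-1}_p:=S^{2n-1}/\Z_p,\qquad n,p\geq 2,\]
where $\Z_p$ is the group of $p$-th roots of unity, acting on $\C^n$ by scalars. For $1\leq k\leq n-1$ the group $H_{2k-1}(L;\Z)$ is cyclic of order $p$. It is generated by the class $e_k$ of the linear subspace $S^{2k-1}/\Z_p$. The homology groups of positive even degree vanish.

\begin{question}\label{question main}
What is the least volume of a cycle in the class $je_k$, and which cycles attain it?
\end{question}

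Reversing the orientation, we may assume that $1\leq j\leq p/2$. The case $k=1$ is a question about closed geodesics. For the round metric, Fomenko's method settles $j=1$: a minimizer lifts to a stationary cycle in the sphere, which has at least the volume of an equator. This lower bound does not grow with $j$. We know of no earlier answer to Question \ref{question main} for any class with $k\geq2$ and $j\geq 2$.

In this article we answer Question \ref{question main} for the round metric when $p\geq 2kj$, and for all classes when the metric is a Berger metric with sufficiently short fibres. Although there is no calibration, the minimizers turn out to be algebraic. The precise statements follow.

\subsection*{The round metric}

Cycles are integral currents without boundary, and their volume is the mass $\M$. A cycle is \textbf{minimizing} if it has the least mass in its integral homology class. Set
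\[v_k:=\vol(S^{2k-1})=\frac{2\pi^k}{(k-1)!}.\]

\begin{definition}\label{def link}
Let $Z=\sum_i n_iZ_i$ be an algebraic cycle of complex dimension $k-1$ in $\CP^{n-1}$. Its \textbf{link} $\Lambda(Z)$ is the $(2k-1)$-cycle in $L$ obtained by pulling back $Z$ under the circle bundle $L\to\CP^{n-1}$. The cycle $Z$ is \textbf{effective} if all $n_i$ are nonnegative.
\end{definition}

\begin{theorem}\label{thm round}
Equip $L^{2n-1}_p$ with the round metric. Let $2\leq k\leq n-1$, $j\geq 1$ and $p\geq 2kj$. Then every cycle $T$ in the class $je_k$ satisfies
\[\M(T)\geq \frac{j\,v_k}{p}.\]
Equality holds if and only if $T=\Lambda(Z)$ for an effective algebraic cycle $Z$ of dimension $k-1$ and degree $j$.
\end{theorem}

Thus the minimizers are parametrized by a Chow variety. The bound on $p$ does not depend on the codimension.

\begin{example}
Let $p\geq 4j$. The minimizing $3$-cycles of class $je_2$ in $L^5_p$ are the links of the plane curves of degree $j$. They form a complex projective space of dimension $j(j+3)/2$. The general one is a circle bundle over a surface of genus $(j-1)(j-2)/2$.
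\end{example}

\subsection*{Berger metrics}

The \textbf{Berger metric} $g_\tau$, $\tau>0$, is obtained from the round metric $g_1$ by multiplying lengths along the fibres of $L\to\CP^{n-1}$ by $\tau$. We write $\M_\tau(T)$ and $\|T\|_\tau$ for the mass and the mass measure of $T$ with respect to $g_\tau$. We write $s_\tau$ for the squared sine of the $g_\tau$-angle between the fibre and the tangent plane of $T$. Theorem \ref{thm round} is the case $\tau=1$ of the next theorem, which is proved in Section \ref{section proofs}. The proof is an induction in which $\tau$ changes, so these metrics are needed even for the round case.

\begin{theorem}\label{thm Berger}
Let $1\leq k\leq n-1$, $1\leq j\leq p/2$ and $\tau>0$. Assume that
\begin{equation}\label{hyp}
2k\tau^2j\leq p.
\end{equation}
\begin{enumerate}[(i)]
\item Every cycle $T$ in the class $je_k$ satisfies
\[\M_\tau(T)\geq\frac{\tau j\,v_k}{p}+\frac12\Big(1-\frac{2k\tau^2j}{p}\Big)\int s_\tau\,d\|T\|_\tau.\]
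\item Suppose that $k\geq 2$, or that the inequality \eqref{hyp} is strict. Then the $g_\tau$-minimizing cycles in the class $je_k$ are the links $\Lambda(Z)$ of the effective algebraic cycles of dimension $k-1$ and degree $j$, together with their negatives $-\Lambda(Z)$ if $p=2j$. They have mass $\tau jv_k/p$.
\end{enumerate}
\end{theorem}

If $\tau^2\leq 1/k$ then \eqref{hyp} holds for every $j\leq p/2$. We obtain a full answer to Question \ref{question main} for these metrics.

\begin{cor}\label{cor all classes}
Let $n\geq3$, $p\geq 2$ and $\tau^2\leq 1/(n-1)$. A nonzero cycle of dimension $d$ in $(L^{2n-1}_p,g_\tau)$, $0<d<2n-1$, is minimizing if and only if it is $\pm\Lambda(Z)$ for an effective algebraic cycle $Z$ of degree at most $p/2$.
\end{cor}

\begin{remark}
The closest earlier result concerns the second variation. Torralbo and Urbano \cite[Theorem 1]{TU21} consider $(2k-1)$-dimensional circle bundles over complex submanifolds, immersed in a Berger sphere so that their fibres cover the Hopf fibres $m$ times. They prove that these are stable if $2k\tau^2m\leq 1$. This has the form \eqref{hyp}, with $m$ in place of $j/p$. Theorem \ref{thm Berger} compares a link with all homologous cycles, and allows it to be singular.
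\end{remark}

\subsection*{The remaining classes of the round metric}

Outside the range of Theorem \ref{thm round} we have the following estimate.

\begin{theorem}\label{thm remaining}
Let $2\leq k\leq n-1$ and $p/2k<j\leq p/2$. The least mass $\mu$ in the class $je_k$ for the round metric satisfies
\[\frac1{\sqrt k}\,\frac{j\,v_k}{p}\leq\frac{v_k}{2\sqrt k}\sqrt{1-\frac{k}{k-1}\Big(1-\frac{2j}{p}\Big)^2}\leq\mu\leq\frac{j\,v_k}{p}.\]
\end{theorem}

\begin{remark}
We have not been able to decide whether $\mu=jv_k/p$ for $j\geq2$ in this range. For the round metric our answer to Question \ref{question main} is therefore incomplete. The description of the minimizers certainly needs some restriction: for $p=2$ every real linear subspace is minimizing, whether or not it is complex.
\end{remark}

\subsection*{Applications}

The next two consequences are derived in Section \ref{section applications}. The first one shows that minimizing cycles in constant positive curvature are at least as varied as algebraic varieties. In the sphere itself there are no nontrivial stable cycles of intermediate dimension, by Lawson and Simons \cite{LS73}.

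\begin{cor}\label{cor singularities}
Let $V\subset\C^N$ be an algebraic set of pure dimension $r$, $1\leq r<N$. There are a round lens space of dimension $2N+1$, a minimizing cycle $T$ in it, and an open subset diffeomorphic to $\R\times\C^N$ in which $T$ is $\R\times V$.
\end{cor}

The second one concerns a form of B\'ezout's theorem. If $c$ homogeneous polynomials of degrees $d_1,\dots,d_c$ vanish transversely on $S^{2n-1}$, then their common zero set has volume $d_1\cdots d_c\,v_{n-c}$. As a lower bound, this only requires a finite part of the homogeneity, and no holomorphicity.

\begin{cor}\label{cor Bezout}
Let $1\leq c\leq n-2$, let $d_1,\dots,d_c$ be positive integers, and let $p\geq 2(n-c)d_1\cdots d_c$. Let $F:S^{2n-1}\to\C^c$ be a smooth map with $0$ as a regular value, such that $F_m(\zeta z)=\zeta^{d_m}F_m(z)$ for all $\zeta\in\Z_p$ and $m=1,\dots,c$. Then
\[\vol\big(F^{-1}(0)\big)\geq d_1\cdots d_c\,v_{n-c}.\]
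\end{cor}

\subsection*{Method}

We intersect a cycle with a random complex hyperplane. This lowers $k$ by one and preserves $j$. Averaging intersections to prove minimality is the method of L\^e \cite{Le93}, and the integral geometry behind it is that of Brothers \cite{Bro66} and Howard \cite{How93}. If a cycle and its slices are measured in the same metric, the resulting bound is not sharp, because tilting a tangent plane away from the fibre increases the average mass of the slices. We measure the slices in a different Berger metric, chosen so that $k\tau^2$ stays constant. The tangent planes of links then become the only extremal ones (Proposition \ref{prop slicing inequality}). After $k-1$ steps we reach closed curves in the metric $g_{\tau\sqrt k}$. Hypothesis \eqref{hyp} ensures that the $j$-fold fibre is still shortest in its class for that metric.

\section{Preliminaries: lens spaces and integral currents}

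This section fixes notation and states the results from geometric measure theory that we use.

\subsection{Berger metrics}

Let $\inp uv=\sum_l u_l\bar v_l$ be the Hermitian product on $\C^n$, and let $S=S^{2n-1}$ be the unit sphere.

\begin{definition}
At $z\in S$ set $\xi:=iz$ and $\theta:=\Re\inp{\cdot}{\xi}$. The \textbf{horizontal space} is $\ker\theta=z^\perp\subset T_zS$, the Hermitian complement of $z$. The Berger metric is
\[g_\tau:=g_1+(\tau^2-1)\,\theta\otimes\theta.\]
These objects descend to $L$. We identify tangent spaces of $L$ with those of $S$ by choosing a lift. A subspace $P\subset T_zS$ is \textbf{adapted} if $P=\R\xi\oplus P'$ for a complex subspace $P'\subset z^\perp$.
\end{definition}

Let $P\subset T_zS$ be a nonzero subspace and let $\sigma>0$. Choose a horizontal hyperplane $P'\subset P$; it is unique unless $P$ is horizontal. A $g_\sigma$-unit normal of $P'$ in $P$ has, up to sign, the form
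\begin{equation}\label{eq unit normal}
e=\frac{\sqrt{1-s}}{\sigma}\,\xi+w,\qquad w\in z^\perp,\quad |w|^2=s\leq 1,\quad \Re\inp wu=0\ \text{ for all } u\in P'.
\end{equation}
Here $s=s_\sigma(P)$ is the squared sine of the $g_\sigma$-angle between $\xi$ and $P$. All Berger metrics agree on $P'$ and make $e$ orthogonal to $P'$. Hence their volume elements on $P$ are related by
\begin{equation}\label{eq volume ratio}
\vol_\tau=\sqrt{s+(1-s)\,\tau^2/\sigma^2}\ \vol_\sigma.
\end{equation}

\subsection{Integral currents}

An integral current is given by a rectifiable set, an integer multiplicity and an orientation. We need the following standard facts.
\begin{enumerate}[(F1)]
\item On a closed manifold the homology of integral currents is the integral singular homology, and cycles of sufficiently small mass and positive dimension are boundaries \cite[4.4.1, 4.4.2]{Fed69}.
\item An integral $1$-cycle is a countable sum of closed Lipschitz curves, whose lengths add up to its mass \cite[4.2.25]{Fed69}.
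\item Let $\varpi:I\to X$ be a smooth fibre bundle with oriented fibre $F$ without boundary. An integral current $T$ in $X$ has a \textbf{pull-back} $\varpi^*T$. This is the locally integral current that equals $T\times F$ in local trivializations. It satisfies $\partial\varpi^*T=\varpi^*\partial T$ \cite{Bro66}.
\item Let $Y$ be a locally integral current in a manifold $I$, and let $\rho:I\to\R^{2n}$ be smooth and proper. For almost every $a$ the \textbf{slice} $\langle Y,\rho,a\rangle$ is an integral current and $\partial\langle Y,\rho,a\rangle=\langle\partial Y,\rho,a\rangle$. The slice is linear in $Y$. It is carried by the intersection of $\rho^{-1}(a)$ with the set carrying $Y$, and has the multiplicity of $Y$ \cite[4.3.1--4.3.8]{Fed69}.
\end{enumerate}

The following theorem is due to Harvey and Shiffman under a hypothesis on the support, which Alexander removed. It makes no assumption on the orientation of the tangent planes.

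\begin{theorem}[\cite{HS74,Ale97}]\label{thm HS}
Let $C$ be a locally integral $2k$-cycle in $\C^n$ whose approximate tangent planes are almost everywhere complex subspaces. Then $C$ is a locally finite sum $\sum_in_iV_i$, where $n_i\in\Z\setminus\{0\}$ and the $V_i$ are distinct irreducible complex analytic subsets of dimension $k$.
\end{theorem}

\subsection{Links of algebraic cycles}

\begin{prop}\label{prop links}
Let $1\leq k\leq n-1$.
\begin{enumerate}[(i)]
\item If $Z=\sum_i n_iZ_i$ is an algebraic cycle of dimension $k-1$ with distinct irreducible $Z_i$, then
\[[\Lambda(Z)]=\Big(\sum_in_i\deg Z_i\Big)e_k\quad\text{and}\quad \M_\tau(\Lambda(Z))=\frac{\tau v_k}{p}\sum_i|n_i|\deg Z_i.\]
\item A $(2k-1)$-cycle $T$ in $L$ whose tangent planes are almost everywhere adapted is the link of an algebraic cycle.
\end{enumerate}
\end{prop}

\begin{proof}
Each $Z_i$ is homologous to $(\deg Z_i)\,\CP^{k-1}$, so the class of $\Lambda(Z)$ follows from (F3). By Wirtinger's theorem $Z_i$ has volume $(\deg Z_i)\,\pi^{k-1}/(k-1)!$. The map $(L,g_\tau)\to\CP^{n-1}$ is a Riemannian submersion with fibres of length $2\pi\tau/p$. This proves (i).

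For (ii), lift $T$ to $S$ and let $C$ be the infinite cone over the lift. Its tangent planes are the complex subspaces $\R z\oplus\R iz\oplus P'$. So $C=\sum_in_iV_i$ by Theorem \ref{thm HS}. The connected group of positive dilations preserves $C$, and hence each $V_i$. In particular each $V_i$ contains $0$, so the sum is finite. An analytic set that contains a real ray contains the complex line spanned by it. Therefore $V_i$ is the cone over an analytic subset $Z_i\subset\CP^{n-1}$, which is algebraic by Chow's theorem. We conclude that $T=\Lambda(\sum_in_iZ_i)$.
\end{proof}

\section{One-dimensional cycles}

This section establishes the base of the induction. The distance function of a Berger sphere is well understood; see Sakai \cite{Sak81} and Rakotoniaina \cite{Rak85}. We only need a lower bound for two points on the same fibre, and we give a direct proof.

\begin{definition}
For $\sigma>0$ define $D_\sigma:[0,\pi]\to\R$ by
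\[
D_\sigma(\varphi):=
\begin{cases}
\sigma\varphi&\text{if }\sigma^2\varphi\leq\pi,\\[2pt]
\sqrt{\pi^2-\dfrac{\sigma^2}{\sigma^2-1}(\pi-\varphi)^2}&\text{if }\sigma^2\varphi>\pi.
\end{cases}
\]
\end{definition}

\begin{remark}\label{rmk concave}
The second case occurs only if $\sigma>1$. Its graph is an arc of an ellipse, with value $\pi/\sigma$ and slope $\sigma$ at $\varphi=\pi/\sigma^2$. Hence $D_\sigma$ is increasing and concave, with $D_\sigma(0)=0$. If $\sigma\geq1$ then $D_\sigma(\pi)=\pi$, and so $D_\sigma(\varphi)\geq\varphi$.
\end{remark}

\begin{lemma}\label{lem distance}
Let $z\in S$ and $\varphi\in[0,\pi]$. Every Lipschitz path from $z$ to $e^{i\varphi}z$ has $g_\sigma$-length at least $D_\sigma(\varphi)$.
\end{lemma}

\begin{proof}
The round distance from $z$ to $e^{i\varphi}z$ is $\varphi$. If $\sigma\leq1$ then $g_\sigma\geq\sigma^2g_1$ and the claim follows.

Suppose that $\sigma>1$. Parametrize the path $c$ on $[0,1]$ with constant $g_\sigma$-speed $\ell$, and set $f:=\theta(c')$. For $\psi\in[0,\pi-\varphi]$ consider the path $\tilde c(t):=e^{i\psi t}c(t)$ from $z$ to $e^{i(\varphi+\psi)}z$. Its round speed satisfies
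\[|\tilde c'|^2=|c'|^2+2\psi f+\psi^2\leq|c'|^2+(\sigma^2-1)f^2+\frac{\psi^2}{\sigma^2-1}+\psi^2=\ell^2+\frac{\sigma^2\psi^2}{\sigma^2-1}.\]
Its round length is at least $\varphi+\psi$. Therefore
\[\ell^2\geq(\varphi+\psi)^2-\frac{\sigma^2\psi^2}{\sigma^2-1}.\]
Take $\psi=(\sigma^2-1)\varphi$ if $\sigma^2\varphi\leq\pi$, and $\psi=\pi-\varphi$ otherwise. In both cases the right-hand side is $D_\sigma(\varphi)^2$.
\end{proof}

\begin{prop}\label{prop curves}
Let $1\leq j\leq p/2$. Every $1$-cycle $T$ in the class $\pm je_1$ satisfies $\M_\sigma(T)\geq D_\sigma(2\pi j/p)$.
\end{prop}

\begin{proof}
Write $T$ as a sum of closed curves $c_l$ as in (F2). Let $m_le_1$ be the class of $c_l$, where $|m_l|\leq p/2$. By (F1), all but finitely many $m_l$ vanish and $\sum_lm_l\equiv\pm j\pmod p$. Since $j\leq p/2$, this implies $\sum_l|m_l|\geq j$.

The curve $c_l$ lifts to a path from some $z$ to $e^{2\pi im_l/p}z$. By Lemma \ref{lem distance}, applied to this path or its reverse, its length is at least $D_\sigma(2\pi|m_l|/p)$. Extend $D_\sigma$ by a constant beyond $\pi$. The extension is concave and nondecreasing and vanishes at $0$, so it is subadditive. Hence
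\[\M_\sigma(T)\geq\sum_lD_\sigma\Big(\frac{2\pi|m_l|}{p}\Big)\geq D_\sigma\Big(\frac{2\pi}{p}\sum_l|m_l|\Big)\geq D_\sigma\Big(\frac{2\pi j}{p}\Big).\qedhere\]
\end{proof}

\section{Slicing by complex hyperplanes}

This section establishes the inductive step. Throughout, $2\leq k\leq n-1$.

\subsection{Slices and their homology classes}

For a complex linear functional $a\in(\C^n)^*$, the equation $a(z)=0$ is invariant under $\Z_p$. We can therefore form the incidence manifold
\[I:=\{([z],a)\in L\times(\C^n)^*:a(z)=0\}.\]
The projection $\varpi:I\to L$ is a complex vector bundle of rank $n-1$. The projection $\rho:I\to(\C^n)^*$ is proper.

\begin{definition}
The \textbf{hyperplane slice} of an integral $d$-current $T$ in $L$, $d\geq 3$, is
\[T_a:=\varpi_\#\langle\varpi^*T,\rho,a\rangle.\]
By (F3) and (F4), for almost every $a$ this is an integral $(d-2)$-current in $L$, and $\partial(T_a)=(\partial T)_a$. It is carried by the part of $T$ where $a$ vanishes, with the multiplicity of $T$.
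\end{definition}

\begin{lemma}\label{lem class}
If $T$ is a cycle in the class $\pm je_k$, then for almost every $a$ the slice $T_a$ is a cycle in one of the classes $\pm je_{k-1}$.
\end{lemma}

\begin{proof}
Let $N:=S^{2k-1}/\Z_p$. By (F1) there is an integral current $Y$ with $T=\pm jN+\partial Y$. Then $T_a=\pm jN_a+\partial Y_a$ for almost every $a$. Moreover $N_a$ is, up to orientation, the linear lens subspace defined by the $(k-1)$-dimensional space $\C^k\cap\ker a$. Since $\mathrm U(n)$ is connected, its class is $\pm e_{k-1}$.
\end{proof}

\subsection{The average mass of the slices}

Let $d\gamma=\pi^{-n}e^{-|a|^2}da$ be the standard Gaussian measure on $(\C^n)^*$. For $z\in S$ we denote by $\E_z$ the expectation with respect to the standard Gaussian measure on the hyperplane $\{a:a(z)=0\}\cong(z^\perp)^*$. Every $a$ in this hyperplane satisfies $a(\xi)=0$. For a subspace $P\subset T_zS$, let $J_\sigma(a|_P)$ be the coarea Jacobian of the real linear map $a:(P,g_\sigma)\to\C$.

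\begin{lemma}[Crofton formula]\label{lem Crofton}
Let $T$ be an integral current in $L$ of dimension at least $3$, with tangent plane $P_z$ at $[z]$. Then
\[\int\M_\sigma(T_a)\,d\gamma(a)=\frac1\pi\int\E_z\big[J_\sigma(a|_{P_z})\big]\,d\|T\|_\sigma.\]
\end{lemma}

\begin{proof}
Up to a null set, $T$ is carried by countably many disjoint Borel subsets of $C^1$ submanifolds, on each of which the multiplicity is constant. We may assume that each submanifold lifts to $S$. So it suffices to consider a Borel subset $R$ of a $C^1$ submanifold $X\subset S$.

Give $X\times(\C^n)^*$ the product of $g_\sigma$ and the Euclidean metric, and set $\Phi(z,a):=a(z)$. The partial derivative $\partial_a\Phi$ is an orthogonal projection onto $\C$, so its Jacobian is $1$. The partial derivative $\partial_z\Phi$ has Jacobian $J_\sigma(a|_{T_zX})$. On the $C^1$ manifold $\Phi^{-1}(0)$, the coarea Jacobian of the projection to either factor is the Jacobian of the partial derivative along the other factor, divided by the Jacobian of $d\Phi$. Applying the coarea formula to both projections gives
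\[\int\vol_\sigma\big(R\cap\ker a\big)\,d\gamma(a)=\int_R\ \int_{\{a(z)=0\}}J_\sigma(a|_{T_zX})\,\pi^{-n}e^{-|a|^2}\,da\ d\vol_\sigma(z).\]
On the hyperplane $\{a(z)=0\}$ the density $\pi^{-n}e^{-|a|^2}$ is $1/\pi$ times the standard Gaussian density.
\end{proof}

The next proposition is the main estimate of this article. Its pointwise part is Lemma \ref{lem Jacobian}.

\begin{prop}[Slicing inequality]\label{prop slicing inequality}
Let $\sigma,\tau>0$ satisfy $(k-1)\sigma^2=k\tau^2$. Then every integral $(2k-1)$-current $T$ in $L$ satisfies
\[\int\frac{\M_\sigma(T_a)}{\sigma v_{k-1}}\,d\gamma(a)\leq\frac{\M_\tau(T)}{\tau v_k}.\]
If equality holds, then almost every tangent plane of $T$ is adapted.
\end{prop}

\begin{proof}
Set $r:=k-1$. Let $P$ be a tangent plane of $T$ and let $s:=s_\sigma(P)$. Since $\tau^2/\sigma^2=r/(r+1)$, equation \eqref{eq volume ratio} reads
\[\vol_\tau=\sqrt{\frac{r+s}{r+1}}\ \vol_\sigma.\]
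Lemma \ref{lem Jacobian} therefore gives
\[\E_z\big[J_\sigma(a|_P)\big]\,\vol_\sigma\leq\sqrt{r(r+s)}\ \vol_\sigma=\sqrt{r(r+1)}\ \vol_\tau,\]
with equality only if $P$ is adapted. By Lemma \ref{lem Crofton},
\[\int\M_\sigma(T_a)\,d\gamma(a)\leq\frac{\sqrt{r(r+1)}}{\pi}\,\M_\tau(T).\]
Finally, $v_{k-1}=rv_k/\pi$, so the constant on the right is $\sigma v_{k-1}/(\tau v_k)$.
\end{proof}

\section{Minimizing cycles}\label{section proofs}

In this section we combine the two previous ones and prove the main theorems.

\subsection{The lower bound for the mass}

\begin{prop}\label{prop lower bound}
Let $1\leq k\leq n-1$, $1\leq j\leq p/2$ and $\tau>0$. Every cycle $T$ in the class $\pm je_k$ satisfies
\begin{equation}\label{eq lower bound}
\frac{\M_\tau(T)}{\tau v_k}\geq\frac{D_{\tau\sqrt k}(2\pi j/p)}{2\pi\,\tau\sqrt k}.
\end{equation}
Under the hypothesis \eqref{hyp} the right-hand side is $j/p$.
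\end{prop}

\begin{proof}
We use induction on $k$, for all $\tau$ at once. Since $v_1=2\pi$, the case $k=1$ is Proposition \ref{prop curves}. Let $k\geq2$ and define $\sigma$ by $\sigma\sqrt{k-1}=\tau\sqrt k$. The right-hand side of \eqref{eq lower bound} is the same for $(k-1,\sigma)$ as for $(k,\tau)$. By Lemma \ref{lem class} and the inductive hypothesis, it is a lower bound for $\M_\sigma(T_a)/(\sigma v_{k-1})$ for almost every $a$. Now apply Proposition \ref{prop slicing inequality}. The last assertion holds because \eqref{hyp} is the inequality $k\tau^2\cdot2\pi j/p\leq\pi$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm remaining}}]
The middle inequality is \eqref{eq lower bound} with $\tau=1$. The first one follows from $D_{\sqrt k}(\varphi)\geq\varphi$; see Remark \ref{rmk concave}. The last one follows from Proposition \ref{prop links}(i).
\end{proof}

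\subsection{Proof of the classification}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm Berger}}]
Define $\tau_1\geq\tau$ by $2k\tau_1^2j=p$. By Proposition \ref{prop lower bound} for the metric $g_{\tau_1}$, and by \eqref{eq volume ratio},
\[\frac{\tau jv_k}{p}\leq\frac{\tau}{\tau_1}\M_{\tau_1}(T)=\int\sqrt{1-\Big(1-\frac{\tau^2}{\tau_1^2}\Big)s_\tau}\ d\|T\|_\tau\leq\M_\tau(T)-\frac12\Big(1-\frac{\tau^2}{\tau_1^2}\Big)\int s_\tau\,d\|T\|_\tau.\]
This proves (i).

By Proposition \ref{prop links}(i), the cycles listed in (ii) lie in the class $je_k$ and have mass $\tau jv_k/p$. By (i) they are minimizing. Conversely, let $T$ be a minimizing cycle in this class, so that $\M_\tau(T)=\tau jv_k/p$. We claim that almost every tangent plane of $T$ is adapted.

If $k=1$ then \eqref{hyp} is strict by assumption, and (i) gives $s_\tau=0$ almost everywhere. This is the claim. If $k\geq2$, let $(k-1)\sigma^2=k\tau^2$. The pair $(k-1,\sigma)$ again satisfies \eqref{hyp}. Lemma \ref{lem class} and Propositions \ref{prop lower bound} and \ref{prop slicing inequality} give
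\[\frac jp\leq\int\frac{\M_\sigma(T_a)}{\sigma v_{k-1}}\,d\gamma(a)\leq\frac{\M_\tau(T)}{\tau v_k}=\frac jp.\]
The claim follows from the equality case of Proposition \ref{prop slicing inequality}.

By Proposition \ref{prop links}(ii) we have $T=\Lambda(Z_+)-\Lambda(Z_-)$, where $Z_\pm$ are effective algebraic cycles without common components. Let $j_\pm$ be their degrees. Comparing masses and homology classes yields
\[j_++j_-=j\quad\text{and}\quad j_+-j_-\equiv j\pmod p.\]
Thus $p$ divides $2j_-$, while $0\leq2j_-\leq2j\leq p$. Either $j_-=0$, or $p=2j$ and $j_+=0$. This proves (ii).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm round}}]
Apply Theorem \ref{thm Berger} with $\tau=1$. The case $p=2j$ does not occur, since $p\geq4j$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor all classes}}]
The only minimizer in the zero class is the zero cycle. Every nonzero class of degree $0<d<2n-1$ is $\pm je_k$ with $1\leq j\leq p/2$ and $1\leq k\leq n-1$. Since $k\tau^2\leq1$, the hypothesis \eqref{hyp} holds. It is strict for $k=1$, because $\tau^2\leq1/2$. So Theorem \ref{thm Berger}(ii) applies to every such class.
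\end{proof}

\section{Applications to singularities and zero sets}\label{section applications}

In this section we deduce the two remaining corollaries from Theorem \ref{thm round}.

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor singularities}}]
Let $Z\subset\CP^N$ be the closure of $V$ and let $j$ be its degree. Take $n=N+1$, $k=r+1$ and $p\geq2kj$. Then $T:=\Lambda(Z)$ is minimizing in $L_p^{2N+1}$. The circle bundle $L\to\CP^N$ is trivial over the affine chart $\C^N$. In a trivialization $T$ is $S^1\times V$, and it remains to remove one point from $S^1$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{cor Bezout}}]
Set $k:=n-c$ and $j:=d_1\cdots d_c$. Let $\Z_p$ act on $\C^c$ with weights $d_1,\dots,d_c$. Then $F$ defines a section of the complex vector bundle $(S\times\C^c)/\Z_p$ over $L$, transverse to the zero section. By Bertini's theorem, so does a general tuple of homogeneous polynomials of degrees $d_1,\dots,d_c$. The zero locus of the latter is the link of a complete intersection of degree $j$. Both zero loci are Poincar\'e dual to the Euler class. Hence $F^{-1}(0)/\Z_p$, suitably oriented, lies in the class $je_k$. By Theorem \ref{thm round} its volume is at least $jv_k/p$.
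\end{proof}

\appendix
\section{Lemma for the Jacobian estimate}

This appendix contains the linear algebra behind Proposition \ref{prop slicing inequality}.

\begin{lemma}\label{lem Jacobian}
Let $P\subset T_zS$ be a subspace of dimension $2r+1$, $r\geq1$. Let $\sigma>0$ and $s:=s_\sigma(P)$. Then
\[\E_z\big[J_\sigma(a|_P)\big]\leq\sqrt{r(r+s)}.\]
If equality holds, then $P$ is adapted.
\end{lemma}

\begin{proof}
We write $\E=\E_z$ and $J=J_\sigma(a|_P)$. For $u,v\in z^\perp$ we have $\E[a(u)\overline{a(v)}]=\inp uv$. The values of $a$ on Hermitian orthogonal vectors are independent Gaussian variables, each with a rotation invariant law.

\medskip\noindent\textbf{Step 1: A normal form.}
Write $P=P'\oplus\R e$ with $e$ and $w$ as in \eqref{eq unit normal}. The form $\Im\inp\cdot\cdot$ is skew-symmetric. Hence $P'$ has a real orthonormal basis $x_1,y_1,\dots,x_r,y_r$ such that $\inp{y_m}{x_m}=ic_m$ with $c_m\in[0,1]$, and vectors with different indices are Hermitian orthogonal. Set
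\[u_m^\pm:=\tfrac12(x_m\mp iy_m)\in z^\perp.\]
These $2r$ vectors are mutually Hermitian orthogonal, and $|u_m^\pm|^2=(1\pm c_m)/2$. Define
\[\alpha_m:=a(u^+_m),\qquad\beta_m:=a(u^-_m),\qquad b:=a(e)=a(w).\]
Then $a(x_m)=\alpha_m+\beta_m$ and $a(y_m)=i(\alpha_m-\beta_m)$.

For any orthonormal basis $(f_l)$ of $(P,g_\sigma)$ we have $4J^2=\big(\sum_l|a(f_l)|^2\big)^2-\big|\sum_la(f_l)^2\big|^2$. With
\[A:=\sum_m\big(|\alpha_m|^2+|\beta_m|^2\big)\quad\text{and}\quad Q:=2\sum_m\alpha_m\beta_m,\]
this becomes
\begin{equation}\label{eq J}
J^2=\big(A+\tfrac12|b|^2\big)^2-\big|Q+\tfrac12b^2\big|^2=A^2+A|b|^2-|Q|^2-\Re\big(Q\bar b^2\big).
\end{equation}
Note that $\E[A]=r$ and $\E[|b|^2]=s$. Moreover $|Q|\leq A$, and $A>0$ almost surely. So all expectations below are finite.

\medskip\noindent\textbf{Step 2: The components of $w$.}
Write
\[w=w_0+\sum_m\big(\lambda^+_mu_m^++\lambda^-_mu_m^-\big),\]
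where $w_0$ is Hermitian orthogonal to all $u_m^\pm$, and $\lambda_m^-:=0$ if $u_m^-=0$. We claim that
\begin{equation}\label{eq lambda}
|\lambda_m^+\lambda_m^-|\leq1.
\end{equation}
We may assume that $u_m^-\neq0$. By \eqref{eq unit normal} the numbers $\inp w{x_m}$ and $\inp w{y_m}$ are purely imaginary. Therefore the two numbers $\inp w{u^\pm_m}=\frac12\big(\inp w{x_m}\pm i\inp w{y_m}\big)$ have the same modulus $t$. Since $|u^+_m|^2+|u^-_m|^2=1$, Bessel's inequality gives
\[|\lambda_m^+\lambda_m^-|=\frac{t^2}{|u^+_m|^2|u^-_m|^2}=\frac{t^2}{|u^+_m|^2}+\frac{t^2}{|u^-_m|^2}\leq|w|^2=s\leq1.\]

\medskip\noindent\textbf{Step 3: The inequality.}
We have $b=a(w_0)+\sum_m(\lambda_m^+\alpha_m+\lambda_m^-\beta_m)$. Multiplying $a(w_0)$, the $\alpha_m$ and the $\beta_m$ by arbitrary unit complex numbers changes neither their joint law nor $A$. Averaging over these numbers turns $|Q|^2$ into $4\sum_m|\alpha_m\beta_m|^2$, and $Q\bar b^2$ into $4\sum_m\overline{\lambda_m^+\lambda_m^-}\,|\alpha_m\beta_m|^2$. By \eqref{eq J} and \eqref{eq lambda},
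\[\E\Big[\frac{J^2}{A}\Big]=r+s-4\sum_m\big(1+\Re(\lambda_m^+\lambda_m^-)\big)\,\E\Big[\frac{|\alpha_m\beta_m|^2}{A}\Big]\leq r+s.\]
The Cauchy--Schwarz inequality now yields
\[(\E[J])^2\leq\E[A]\ \E\Big[\frac{J^2}{A}\Big]\leq r(r+s).\]

\medskip\noindent\textbf{Step 4: The case of equality.}
Suppose that equality holds. Then $J=\kappa A$ almost surely, where $\kappa=\sqrt{(r+s)/r}$. By continuity this identity holds for every $a\in(z^\perp)^*$.

Assume that $c_m<1$ for some $m$, so that $u_m^-\neq0$. For $\varphi\in\R$ choose $a$ with $\alpha_m=e^{i\varphi}$ and $\beta_m=e^{-i\varphi}$, vanishing on the Hermitian complement of $u^+_m$ and $u_m^-$. Then $a$ is real-valued on $P'$. The number $b$ changes sign when $\varphi$ increases by $\pi$, so it is real for some $\varphi$. For this $\varphi$ the functional $a$ is real-valued on all of $P$. Hence $J=0$ while $A=2$, a contradiction.

Thus $y_m=ix_m$ for all $m$. So $P'$ is a complex subspace, and $w$ is Hermitian orthogonal to it. For $a=\inp\cdot{x_1}$ we get $A=1$ and $Q=b=0$, and hence $J=1$. Therefore $\kappa=1$, that is, $s=0$. We conclude that $P=\R\xi\oplus P'$ is adapted.
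\end{proof}

\end{document}
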